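# Multi-antenna coded caching beyond one-shot delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** With L transmit antennas and cumulative cache size t, coded caching on a static channel achieves t+L degrees of freedom. This is known to be optimal among one-shot linear schemes. We settle whether it is optimal among all linear schemes with uncoded placement: it is for L=2, and it fails for every L≥3. For fixed L and a fixed cache fraction, the optimum with K users is t+Θ(K^{(L−2)/(L−1)}). For large K we determine the optimum within a factor O(log L) for all L and t≥1, and show that it can exceed t+L by an unbounded factor.

## 1. The problem and the results

### Model

A server with L≥2 antennas holds N≥K files, each of F complex symbols. Each of K single-antenna users caches at most γNF of these symbols, uncoded. Put t=γK and assume t<K.

Each user then requests a file. The server sends vectors x(1),…,x(n)∈ℂ^L, which are arbitrary ℂ-linear functions of the library. User k receives h_kᵀx(1),…,h_kᵀx(n) and must recover its file linearly from these values and its cache.

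The vectors h_k are known to everyone and do not change. They are generic: all statements hold almost surely when their entries are drawn independently from a density. As usual for degrees of freedom (DoF), noise is omitted.

Let Δ be the infimum of n/F over all file sizes and schemes, for worst-case demands. The **linear DoF** is

$$D=(K-t)/\Delta .$$

This is the linear network of [3], taken over ℂ. We also write D_B for the same quantity when the n channel uses are split into B equal blocks with independent generic channels, all known in advance. Thus D_1=D.

### Best previous results

- With one antenna, Maddah-Ali and Niesen (MN) achieve t+1 [1]. This is optimal under uncoded placement [2].
- Shariatpanahi, Motahari and Khalaj achieve min(K, t+L) for integer t [3].
- A scheme is *one-shot* if each symbol is decoded from a single channel use. Among such schemes, t+L was proved optimal within a factor 2 in [4], and exactly optimal by Lampiris, Bazco-Nogueras and Elia [5]. Recent converses such as [6] keep this assumption.
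- Given an unbounded number of independent channel realizations, interference alignment achieves KL(t+1)/(K+(L−1)(t+1)), which is optimal within a constant factor (Hachem, Niesen and Diggavi [7]; see also [8]).

For linear schemes on a static channel, the known bounds were therefore min(K,t+L) from below and order min(K,L(t+1)) from above. To my knowledge, no such scheme was known to beat t+L, and its optimality was not known for any L≥2.

### New results

Write s_d = C(d+L−1, d) for the dimension of the space of degree-d forms in L variables.

**Theorem 1 (two antennas).** For L=2 and K≥2, Δ as a function of t is the piecewise linear interpolation of the points (i, (K−i)/min(K,i+2)), for i=0,…,K. In particular, D=min(K,t+2) for integer t.

**Theorem 2 (fixed number of antennas).** Fix L≥2, B≥1 and γ∈(0,1), and let r=B(L−1). As K→∞,

$$D_B=t+\Theta\big(K^{1-1/r}\big).$$

So three antennas on a static channel give t+Θ(√K). The additional gain of order K obtained in [7] is impossible for linear schemes with a bounded number of channel realizations.

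**Theorem 3 (all L and t).** Let t≥1, let d be the largest integer with s_d≤t, and put U=t(d+L)/(d+1). Then D≤2U for every K. If K≥s_δ, where δ=1+⌊ln t⌋, then

$$D\ \ge\ \max\left\{\frac{U}{e(1+\ln L)},\ \frac{Lt}{e(1+\ln t)}\right\}.$$

**Theorem 4 (exact limits).** Let d≥1 and suppose that L=3 or d=1. For t=s_d−1 and the MN placement, the optimal linear DoF tends to s_{d+1} as K→∞. Moreover, for every L and integer 0≤t<L,

$$\tfrac12(t+1)(L+1)\le\liminf_{K\to\infty}D\le\limsup_{K\to\infty}D\le (t+1)L .$$

For t=L−1 the limit under MN placement is L(L+1)/2, whereas t+L=2L−1.

### The idea

NaseriTehrani, Salehi and Tölli [9] study receivers with G antennas. Their key idea is to let each receiver decode only β≤G streams. The spare dimensions absorb interference, so more users can be served together. For G=1, their scheme gives t+L.

We apply this idea in time. A block of n uses of our channel is a MIMO channel I_n⊗h_kᵀ with G=n. We serve far more than t+L users in the block, each with β<n streams.

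These channel matrices are far from generic, so the null-space count of [9] does not apply. We replace it by zero-forcing with *polynomials* in the channel vector, which matrix factorizations turn into linear precoders. Polynomial interpolation also gives the converse.

Throughout, S=ℂ[z_1,…,z_L] and S_d is its degree-d part. Generic channels have the following property.

> **(∗)** For every d, a form in S_d can take arbitrary prescribed values at any s_d or fewer of the vectors h_k.

Indeed, each new generic point avoids the common zeros of the forms that vanish at the earlier points, as long as a nonzero such form remains.

## 2. The converse

**Lemma 5.** Let v_1,…,v_m be homogeneous elements of Sⁿ, none of which lies in the submodule generated by the others. Then Σ_i 1/s_{deg v_i} ≤ n.

This is an LYM-type inequality, proved by Macaulay's method of passing to leading monomials.

*Proof.* Let V be the submodule generated by the v_i. Let V_j be its degree-j part, and μ_j the number of v_i of degree j. The hypothesis gives

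$$\dim V_j=\dim (S_1V_{j-1})+\mu_j .$$

Fix a monomial order on Sⁿ. The space V_{j−1} has dim V_{j−1} distinct leading monomials a. Each product z_l·a is a leading monomial of S_1V_{j−1}.

Let a send weight 1+deg_{z_l}(a) to z_l·a. Each a sends total weight j−1+L, and each monomial of degree j receives total weight at most j. Therefore

$$\dim(S_1V_{j-1})\ge\frac{j+L-1}{j}\dim V_{j-1}=\frac{s_j}{s_{j-1}}\dim V_{j-1}.$$

It follows that dim V_j/s_j ≥ dim V_{j−1}/s_{j−1} + μ_j/s_j. Sum over j and use dim V_j≤ns_j. ∎

Fix a scheme and a demand in which all users request different files. Call a symbol σ *missing* if it is requested by a user k(σ) who does not cache it. Let P(σ) be the set of users who cache σ. Define

$$\varphi(i)=s_{d+1},\qquad\text{where } d \text{ is least with } s_d>i .$$

**Proposition 6.** The inequality

$$n\ \ge \sum_{\sigma\text{ missing}}\frac1{\Phi(|P(\sigma)|)}\tag{1}$$

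holds for each of the following functions:

- (a) Φ=φ;
- (b) Φ(x)=(x+s_d)(d+L)/(d+1), for any integer d≥0.

*Proof.* Set all other symbols to zero. A receiver with channel z observes Σ_σ σ·w_σ(z), where w_σ∈S_1ⁿ is a vector of linear forms.

Let u_σ∈ℂⁿ be the vector that user k(σ) applies to its observations to decode σ. Define λ_σ(v)=u_σᵀv(h_{k(σ)}) for v∈Sⁿ. Correct decoding means that

$$\lambda_\sigma(w_{\sigma'})=[\sigma=\sigma']\qquad\text{whenever }k(\sigma)\notin P(\sigma').\tag{2}$$

Also, λ_σ(pv)=p(h_{k(σ)})λ_σ(v) for every p∈S.

(a) For each σ, let d be least with s_d>|P(σ)|. By (∗), some p_σ∈S_d equals 1 at user k(σ) and vanishes at all users of P(σ). Put v_σ=p_σw_σ, which has degree d+1.

Then λ_σ(v_{σ'})=[σ=σ'] for *all* σ and σ'. If k(σ)∈P(σ'), this holds because p_{σ'} vanishes at user k(σ). Otherwise it follows from (2).

So λ_σ vanishes on the submodule generated by the other v_{σ'}, but not on v_σ. Lemma 5 gives (1).

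(b) Order the users uniformly at random, in the spirit of [2]. Call σ *early* if fewer than s_d users of P(σ) precede k(σ). This has probability

$$\min\left(1,\frac{s_d}{|P(\sigma)|+1}\right)\ge\frac{s_d}{s_d+|P(\sigma)|}.$$

For early σ, choose p_σ∈S_d that equals 1 at k(σ) and vanishes at those preceding users. Put v_σ=p_σw_σ.

As in (a), λ_σ(v_{σ'})=[σ=σ'] whenever k(σ) precedes or equals k(σ'). This system is triangular, so the early v_σ are linearly independent in S_{d+1}ⁿ. Hence at most ns_{d+1} symbols are early. Take expectations and use s_{d+1}/s_d=(d+L)/(d+1). ∎

Now average (1) over all demands with distinct files. A symbol cached by i users is missing with probability (K−i)/N. Let J be the number of caches holding a uniformly random library symbol. Then EJ≤t, and the worst-case length n satisfies

$$\frac nF\ \ge\ \mathbb E\,\frac{K-J}{\Phi(J)}.\tag{3}$$

Suppose Φ satisfies (1) and is positive, concave and nondecreasing on [0,K]. Then (K−x)/Φ(x) is a product of two nonnegative, convex, nonincreasing functions. It is therefore convex and nonincreasing, and Jensen's inequality gives

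$$D\le\Phi(t).\tag{4}$$

**Proof of Theorem 1.** For L=2 we have φ(i)=i+2. Since J is an integer, we may replace (K−x)/(x+2) in (3) by its piecewise linear interpolation at the integers. That function is convex and nonincreasing, so Jensen's inequality gives the converse for t≤K−2.

For t≥K−2 the required bound is Δ≥1−γ. It holds because a user can decode at most n uncached symbols. Achievability is [3] with memory sharing. ∎

**Upper bounds in Theorems 3 and 4.** Proposition 6(b) and (4) give

$$D\le (t+s_d)\frac{d+L}{d+1}.$$

This is at most 2U for the d of Theorem 3, and it equals (t+1)L for d=0.

Under MN placement, J=t always. So for t=s_d−1, inequality (3) bounds the DoF by φ(t)=s_{d+1}. ∎

**Upper bound in Theorem 2.** First let B=1, so r=L−1. Let i≥1 and let d be least with s_d>i. Then i≥s_{d−1}≥d^r/r!, so

$$\varphi(i)-i\le s_{d+1}-s_{d-1}=O_r(d^{r-1})=O_r(i^{1-1/r}).$$

Hence φ is bounded above by the concave increasing function Φ(x)=x+C_r(x+1)^{1−1/r}, for some constant C_r. Apply (4).

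For general B, rescale each user's output in each block so that its first channel coefficient is 1. Let g_k∈ℂ^{r+1} consist of a 1 followed by the remaining B(L−1) coefficients of user k. Every B-block scheme is then a linear scheme for the static channel (g_k) with r+1 antennas. That channel satisfies (∗), so the bound just proved applies. ∎

## 3. From multicast codes to caching

A *multicast code* of length n consists of symbols x_1,…,x_m, nonempty groups of users T_1,…,T_m, and an n×m matrix A(z)=Σ_l z_lA_l of linear forms. We require that every k∈T_i can compute x_i from A(h_k)x. Antenna l sends A_lx, so user k receives exactly A(h_k)x.

The *value* of the code is a/n, where a=Σ_i|T_i|.

**Lemma 7.** Fix groups T_1,…,T_m⊆{1,…,q}, with q≤K. Suppose that for every injection of {1,…,q} into the users there is a multicast code of length n with the corresponding groups. Define t_K by

$$K-t_K=a\Big/\sum_i\frac{|T_i|}{K-|T_i|+1}.$$

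Then D≥a/n for all t≥t_K. Moreover, t_K≤t_q.

*Proof.* Run the codes for all Λ injections. By symmetry, every set of j+1 users is the group of the same number b_j of symbols.

Following [1], split each file W into parts W_P, indexed by the proper subsets P of the users. The part W_P has b_{|P|} symbols and is cached by the users in P. Send to each group T the sum Σ_{k∈T}W^{(k)}_{T∖k}, where W^{(k)} is the file requested by k. Every user can then decode.

Each pair consisting of a multicast symbol and a member of its group delivers one uncached symbol. So Λa=(K−t′)F, where t′ is the cumulative cache size used.

A file position cached by j users accounts for K−j such pairs, each with a group of size j+1. Hence F=ΛΣ_i|T_i|/(K−|T_i|+1). It follows that t′=t_K and that the DoF is a/n.

Extra memory cannot lower D, because caching a fraction of every file at all users scales K−t and the delivery time by the same factor.

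Finally, K−t_K is a weighted harmonic mean of the numbers K−|T_i|+1. The harmonic mean is superadditive, so K−t_K≥(q−t_q)+(K−q). ∎

If all groups have size t+1, the placement above is the MN placement. The lemma applies unchanged to B-block channels.

## 4. Polynomial zero-forcing

Let ω be a primitive δ-th root of unity. The intermediate Gaussian binomial coefficients vanish at ω, so

$$YX=\omega XY\quad\Longrightarrow\quad (X+Y)^\delta=X^\delta+Y^\delta.\tag{5}$$

The next lemma is a classical fact about generalized Clifford algebras [10].

**Lemma 8.** For every form f of degree δ≥1 there is a square matrix Z of linear forms with Z^δ=f·I. Its size can be chosen to be a multiple of δ that depends only on δ and the number of variables.

*Proof.* If f is a product of δ linear forms, take the δ×δ cyclic shift matrix with those forms as weights.

Suppose Z_1 and Z_2 work for f_1 and f_2. Let C_1 and C_2 be the δ×δ shift and clock matrices, so that C_2C_1=ωC_1C_2 and C_1^δ=C_2^δ=I. By (5), the matrix

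$$Z_1\otimes I\otimes C_1+I\otimes Z_2\otimes C_2$$

works for f_1+f_2. Now add up all monomials of f, including those with zero coefficient. ∎

**Proposition 9.** Let t be an integer, τ=t+1 and r=B(L−1). If δ≥1 and C(δ+r, r)≥K−t, then

$$D_B\ \ge\ \frac{\tau}{1-\dfrac{K-\tau}{KB\delta}} .$$

*Proof.* Use the vectors g_k∈ℂ^{r+1} from Section 2. For each set T of τ users, choose a form f_T of degree δ such that f_T(g_k)=0 exactly when k∉T. Such a form exists: by (∗), for each k∈T some form vanishes outside T but not at g_k, and we take a generic combination of these.

Lemma 8 gives v×v matrices Z_T with Z_T^δ=f_T·I. If k∈T, then Z_T(g_k) is invertible. If k∉T, then Z_T(g_k)^δ=0. In that case its Jordan blocks have size at most δ, so its rank is at most v−v/δ.

Give each group T a message x_T∈ℂ^v, and put Γ=C(K,τ). User k lies outside a fraction (K−τ)/K of the groups. So the vector y_k=(Z_T(g_k)x_T)_T lies in a subspace Y_k⊆ℂ^{vΓ} of dimension at most

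$$n_1=v\Gamma\left(1-\frac{K-\tau}{K\delta}\right).$$

A generic n_1×vΓ matrix R is injective on every Y_k. From Ry_k, user k therefore recovers y_k, and hence x_T for every T containing k.

If B=1, take A(z)=R·diag(Z_T(z)).

If B>1, write Z_T=Σ_b Z_T^{(b)}, where Z_T^{(b)} involves only the channel coordinates of block b. Give each T further messages x_T^{(2)},…,x_T^{(B)}∈ℂ^v, and transmit as follows.

- In each block b≥2, use vΓ slots so that user k receives (Z_T^{(b)}(g_k)x_T+x_T^{(b)})_T.
- In block 1, use n_1 slots so that it receives R(Z_T^{(1)}(g_k)x_T−Σ_{b≥2}x_T^{(b)})_T.

The extra messages are sent on the first antenna, whose coefficient is 1. By applying R to blocks 2,…,B and adding all blocks, the user obtains Ry_k. It recovers x_T, and then each x_T^{(b)}, for every T containing k. Repeating the code with each block in the role of block 1 makes the block lengths equal.

In both cases the value is τBvΓ/((B−1)vΓ+n_1), which is the stated bound. Apply Lemma 7. ∎

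**Lower bound in Theorem 2.** Apply Proposition 9 with τ=⌊γK⌋+1 and δ=O(K^{1/r}). Since extra memory cannot lower the DoF,

$$D_B\ge\tau+\frac{\tau(K-\tau)}{KB\delta}\ge t+\Omega\big(K^{1-1/r}\big).\qquad∎$$

**Example.** Take B=1, L=3, K=16, t=10 and δ=2. Then f_T is the conic through the five users outside T, and D≥352/27>13=t+L.

## 5. A multiplicative gain

Proposition 9 shrinks each interfering message separately. The next construction also aligns different messages with one another.

**Proposition 10.** Let δ≥1 and q≥2 be integers with 0<t<q≤min(K,s_δ). Then

$$D\ge t\,(q/t)^{1/\delta}.$$

In particular, D≥Kγ^{1−1/δ} whenever 2≤K≤s_δ.

*Proof.* **The code.** Fix q users. By (∗), there are forms f_1,…,f_q∈S_δ with f_k(h_l)=[k=l]. By Lemma 8, choose matrices Z_k of linear forms with Z_k^δ=f_k·I. Placing them on different factors of a tensor product, we may assume that they commute and act on a common space ℂ^v.

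Let Q be the graded algebra generated by y_1,…,y_q with relations y_ly_k=ωy_ky_l for k<l. The ordered monomials y^α form a basis, and each y_k^δ is central. The degree-j part Q_j has dimension ν_j=C(j+q−1, j).

On ℂ^v⊗Q define

$$M(z)=\sum_k Z_k(z)\otimes y_k ,$$

where y_k acts by left multiplication. This operator is linear in z and raises the degree by one. Repeated use of (5) gives M(z)^δ=Σ_k f_k(z)·I⊗y_k^δ. Hence

$$M(h_k)^\delta=I\otimes y_k^\delta.\tag{6}$$

Fix j≥0. Let A(z) be the transpose of the matrix of

$$M(z):\ \mathbb C^v\otimes Q_{j+\delta-1}\to\mathbb C^v\otimes Q_{j+\delta}.$$

It has n=vν_{j+δ−1} rows, and v columns for each α with |α|=j+δ.

If α_k≥δ, then (6) shows that ℂ^v⊗y^α lies in the image of M(h_k). So the corresponding unit vectors lie in the row space of A(h_k), and user k can decode those v symbols.

Assign these symbols the group T_α={k : α_k≥δ}, and delete the columns whose group is empty. Each k belongs to T_α for exactly ν_j vectors α. We obtain a multicast code with a=vqν_j.

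**The value.** Put θ=(t/q)^{1/δ} and ρ_i=i/(i+q−1). The sequence ρ_i increases from 0 towards 1, and ρ_i=ν_{i−1}/ν_i for i≥1. Choose j with ρ_j≤θ<ρ_{j+1}. Then

$$\frac an=q\prod_{i=j+1}^{j+\delta-1}\rho_i\ \ge\ q\,\theta^{\delta-1}=t\,(q/t)^{1/\delta}.$$

**The memory.** By Lemma 7, it remains to show t_q≤t.

Map each pair (α,k) with k∈T_α to (β,k), where β is α with its k-th entry reduced modulo δ. This map is injective because |α| is fixed, and |β|∈{j, j−δ, j−2δ,…}.

The vector β has exactly q−|T_α|+1 entries below δ, and its k-th entry is one of them. So if the pair (α,k) is given weight 1/(q−|T_α|+1), each β receives total weight at most 1. Thus

$$\sum_\alpha\frac{|T_\alpha|}{q-|T_\alpha|+1}\le \nu_j+\nu_{j-\delta}+\cdots\le\frac{\nu_j}{1-\theta^\delta},$$

where the last step uses ν_{i−1}≤θν_i for i≤j. Therefore q−t_q≥q(1−θ^δ)=q−t. ∎

**Example.** For L=64, K=2080=s_2 and γ=1/16, we get D≥520, while t+L=194.

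**Lower bound in Theorem 3.** We have D≥t(s_δ/t)^{1/δ}. If s_δ>t, this is Proposition 10 with q=s_δ. Otherwise it follows from D≥⌊t⌋+1>t, which is the bound of [1].

Since δ>ln t, we have t^{1/δ}<e. Also

$$s_\delta=\prod_{i=1}^{\delta}\Big(1+\frac{L-1}{i}\Big)\ge\Big(1+\frac{L-1}{\delta}\Big)^{\delta}.$$

Hence

$$D\ge\frac te\Big(1+\frac{L-1}{\delta}\Big).$$

Since δ≤1+ln t, this is at least Lt/(e(1+ln t)).

Finally, t<s_{d+1}≤L^{d+1} gives δ≤(d+1)(1+ln L). So the same bound is also at least U/(e(1+ln L)). ∎

## 6. Meeting the converse exactly

Assume that L=3 or d=1. Put τ=s_d, n_0=d+1 and m_0=d+L.

**Fact.** A general set of τ points of ℙ^{L−1} is cut out, as a reduced scheme, by the maximal minors of an n_0×(m_0−1) matrix A′ of linear forms.

For d=1, move the L points to the coordinate points. Take the rows (z_1,…,z_L) and (z_1,2z_2,…,Lz_L). The minors are nonzero multiples of the products z_iz_j with i≠j, which generate the ideal of these points.

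For L=3, the points lie on no curve of degree d. So their coordinate ring modulo a general linear form is ℂ[x,y]/(x,y)^{d+1}. Their ideal therefore has d+2 generators of degree d+1, with d+1 linear syzygies. By the Hilbert–Burch theorem [12, Chapter 3], the ideal of a finite set of points in ℙ² is generated by the maximal minors of its syzygy matrix. This proves the Fact.

Let 𝒜 be the vector space of n_0×m_0 matrices of linear forms. Let 𝒱 be the variety of tuples (A,c,u_1,g_1,…,u_τ,g_τ), with A∈𝒜, c∈ℂ^{m_0}, u_j∈ℂ^{n_0} and g_j∈ℂ^L, such that

$$u_j^{\mathsf T}A(g_j)=c^{\mathsf T}\qquad(j=1,\dots,\tau).\tag{7}$$

**Lemma 11.** Some irreducible component Ω of 𝒱 has dense image under both the projection to (A,c) and the projection to (g_1,…,g_τ).

*Proof.* Take general g_1,…,g_τ, and A′ as in the Fact. Each A′(g_j) has rank exactly n_0−1. Otherwise all maximal minors would vanish to second order at g_j, contradicting reducedness.

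Let u_j span the left kernel of A′(g_j). Append a generic column of linear forms to A′ to obtain A. After rescaling the u_j, equation (7) holds with c the last unit vector, and each A(g_j) has full row rank.

The derivative of the j-th equation with respect to (u_j,g_j) is

$$(u',g')\longmapsto u'^{\mathsf T}A(g_j)+u_j^{\mathsf T}A(g').$$

Suppose (u′,g′) lies in its kernel. Then (u_j+εu′)ᵀA′(g_j+εg′)≡0 modulo ε². So all maximal minors of A′(g_j+εg′) vanish modulo ε². Reducedness forces g′=κg_j for a scalar κ, and full row rank then gives u′=−κu_j.

The kernel thus has dimension at most one. The derivative has rank at least n_0+L−1=m_0, so it is surjective.

By the implicit function theorem, 𝒱 is smooth at this point and its projection to (A,c) is open there. So the point lies on a component with dense image in the (A,c)-space. This holds for every general tuple (g_j). As there are finitely many components, one of these components also has dense image in the space of tuples. ∎

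**Lower bounds in Theorem 4.** Let t be an integer with t+1≤τ. We use polynomial spaces that are nearly invariant under multiplication, as Cadambe and Jafar do [11]. Here the variation between groups of users takes the place of variation in time.

Let R_p be the space of homogeneous polynomials of degree p on 𝒜, and put m=m_0·dim R_p. Each ξ∈R_p^{m_0} defines a function cᵀξ(A) on Ω. By Lemma 11, this function is nonzero when ξ≠0. So evaluation at m general points of Ω is an isomorphism R_p^{m_0}→ℂ^m.

Take m disjoint groups of t+1 users. The m-tuples of points just described form a dense open subset of Ω^m. By Lemma 11, their channel coordinates cover a dense open set.

For generic channels we can therefore choose such an m-tuple in which the i-th point (A^{(i)},c^{(i)},…) has g_1,…,g_{t+1} equal to the channels of group i.

Given symbols x_1,…,x_m, the server finds the unique ξ with

$$c^{(i)\mathsf T}\xi(A^{(i)})=x_i\qquad\text{for all } i.$$

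This ξ depends linearly on the symbols. Antenna l sends the n_0·dim R_{p+1} coefficients of the polynomial map A↦A_lξ(A).

A user with channel g receives the coefficients of the map A↦A(g)ξ(A). The j-th user of group i evaluates this map at A^{(i)} and multiplies by the vector u_jᵀ of the i-th point. By (7), it obtains x_i.

This multicast code has value

$$(t+1)\,\frac{m_0\dim R_p}{n_0\dim R_{p+1}}\ \longrightarrow\ (t+1)\,\frac{d+L}{d+1}\qquad(p\to\infty).$$

By Lemma 7, its value is achieved with MN placement for every K≥(t+1)m. For t+1=s_d the limit is s_{d+1}. For d=1 and any t<L it is (t+1)(L+1)/2. ∎

## 7. Scope and remaining questions

**Finite fields.** The model of [3] is over a large finite field, where (∗) holds with probability tending to one. Theorems 1–3 hold there under (∗).

Section 2 works over any field. In characteristic p, write δ=p^aδ′ with p∤δ′, take ω of order δ′, and use clock and shift matrices of size δ′. Then (5) still holds, because X^{δ′} and Y^{δ′} commute. The root ω and all generic choices can be taken in a finite extension field. A scheme over that extension is a vector linear scheme over the base field with the same DoF.

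**What is not proved.** The constants in Theorem 2 are not matched. A gap of order log L remains in Theorem 3, and it matters only for L≤t<4^L. The converse assumes uncoded placement and linear delivery, so it does not cover number-theoretic alignment [13]. The schemes use very large block lengths, which I have not tried to reduce.
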